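\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{main}{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\dx}{\partial_x}
\newcommand{\dy}{\partial_y}
\newcommand{\dz}{\partial_\theta}
\newcommand{\ls}{\lesssim}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}
\title[Asymmetric neckpinches by the maximum principle]
{Neckpinch asymptotics for asymmetric surfaces\\ by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gang, Knopf, and Sigal on neckpinches of
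noncompact surfaces that evolve by mean curvature flow (\textsc{mcf}) and have only
discrete symmetries. A reflection argument shows that the neck becomes round, and one
pair of barriers for its slope determines the logarithmic profile. The proof uses no
spectral theory, modulation equations, or integral estimates. It needs fewer
hypotheses than the original and gives smaller error terms.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper, we revisit the formation of neckpinches by surfaces that move by mean
curvature flow (\textsc{mcf}) and are not surfaces of revolution. Our aim is an
elementary proof of the main theorem of Gang--Knopf--Sigal \cite{GKS}, which gives the
profile of such a neckpinch, with error bounds valid on the entire surface.

For surfaces of revolution, neckpinches were exhibited by Huisken \cite{Huisken90}.
Their expected profile was derived formally by Angenent--Vel\'azquez \cite{AV97} and
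established by Gang--Sigal \cite{GS09}. In \cite{GKS}, rotational symmetry is weakened
to two discrete symmetries. The proof there couples two bootstrap arguments. One
controls five derivatives by Lyapunov functionals and maximum principles, and the other
uses modulation equations and propagator estimates. Gang--Knopf \cite{GK15} extended
that method to data without symmetry.

More recent work treats general cylindrical singularities. Sun--Xue \cite{SX1,SX2}
obtain normal forms and stability results for flows known to have such a singularity.
Choi--Daskalopoulos--Sesum \cite{CDS} prove that a nondegenerate neckpinch forms from
local hypotheses on the initial data, using Gaussian $L^2$ theory, barriers, and a
shooting argument. These results apply in greater generality than ours. Like
\cite{GKS}, they rest on the spectral decomposition of the flow linearized at a cylinder.

Here we work with the unrescaled radius $u(x,\theta,t)$, and we show directly that
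\begin{equation}\label{Law}
\frac{x}{u\,u_x}=\log\frac1{u^2}+\cO\Big(\log\log\frac1u\Big)
\end{equation}
wherever $u$ is small. The profile then follows by one integration in $x$. Neither side
of \eqref{Law} refers to the singular time, so there is no unstable mode to control and
no parameter to modulate.

Our analysis consists of two comparison arguments near the neck and a perturbation
estimate away from it. The first comparison is between the surface and its mirror
images, and it shows that the cross sections become round. Reflection was used to bound
oscillations in geometric flows by Chow--Gulliver \cite{CG96}. The spectral gap that it
detects here is the one exploited in integral form in \cite{GKS}; compare also the neck
improvement theorem of Brendle--Choi \cite{BC19}. The second comparison proves
\eqref{Law}. It uses an auxiliary function of the type $u_x-x\Gamma(u)$, which goes back
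to Friedman--McLeod \cite{FM85}. Arguments of this kind were applied to surfaces of
revolution by Dziuk--Kawohl \cite{DK91}, and Souplet \cite{Souplet19,Souplet21} used them
to get sharp one-sided logarithmic estimates for semilinear heat equations. Our
additional observation is that after $u_x$ is replaced by a suitable nonlinear function
of the slope, the same argument gives sharp bounds from \emph{both} sides.

Apart from standard formulas for \textsc{mcf}, we quote only the classical linear
parabolic theory \cite{LSU}, interpolation between H\"older norms, and a uniqueness
theorem \cite{CY07}. We use no result of \cite{GKS}. We write
$\lan y\ran:=\sqrt{1+y^2}$.

\begin{main}
Let $u(x,\theta,t)$ be the solution of \textsc{mcf} whose initial surface satisfies the
Main Assumptions of Section~\ref{Basic}, with $b_0$ and $c_0$ sufficiently small. Then
$u$ develops a neckpinch at a time $T<\infty$, with $u(x,\cdot,T)=0$ if and only if
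$x=0$. Set
\[
\tau:=-\log(T-t),\qquad c(t):=1+\tau^{-1},\qquad b(t):=(1+\tau^{-1})\,\tau^{-1}.
\]
There is a function $\lambda(t)=[1+o(1)]\sqrt{T-t}$ such that, with $y:=x/\lambda(t)$,
the remainder $\phi$ in
\[
v:=\frac{u(x,\theta,t)}{\lambda(t)}=\sqrt{\frac{2+b(t)y^2}{c(t)}}+\phi(y,\theta,t)
\]
satisfies, uniformly in $(y,\theta)\in\mathbb{R}\times\mathbb{S}^1$ as $t\nearrow T$,
\begin{multline}\label{MainAngular}
v^{-2}|\dz\phi|+v^{-1}|\dy\dz\phi|+v^{-2}|\dz^2\phi|+v^{-1}|\dy^2\dz\phi|\\
+v^{-2}|\dy\dz^2\phi|+v^{-3}|\dz^3\phi|=\cO\big((T-t)^{\frac14}\big)
\end{multline}
and
\begin{equation}\label{MainProfile}
\frac{|\phi|}{\lan y\ran^{3}}=\cO\big(\tau^{-2}\log^2\tau\big),\qquad
\frac{|\phi|}{\lan y\ran^{11/10}}=\cO\big(\tau^{-\frac32}\log^2\tau\big).
\end{equation}
In particular, these three quantities are $\cO(b^{33/20})$, $\cO(b^{8/5})$, and
$\cO(b^{13/20})$, respectively, as asserted in \cite{GKS}.
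\end{main}

\section{Basic evolution equations}\label{Basic}

We consider surfaces $M_t=\{(x,u\cos\theta,u\sin\theta)\}$, where $u=u(x,\theta,t)>0$. Set
\[
p:=u_x,\qquad q:=u^{-1}u_\theta,\qquad W:=\sqrt{1+p^2+q^2}.
\]
In the cylindrical frame, the outward unit normal is $\nu=W^{-1}(e_r-pe_x-qe_\theta)$.
Up to tangential motion, \textsc{mcf} is the equation
\begin{equation}\label{MCF}
u_t=\cF[u]:=F_1u_{xx}+F_2u^{-2}u_{\theta\theta}+F_3u^{-1}u_{x\theta}-F_4u^{-1},
\end{equation}
where
\[
F_1=\frac{1+q^2}{W^2},\qquad F_2=\frac{1+p^2}{W^2},\qquad
F_3=-\frac{2pq}{W^2},\qquad F_4=1+\frac{q^2}{W^2}.
\]
The $F_i$ and their first derivatives are bounded functions of $(p,q)\in\mathbb{R}^2$.

By \cite[Theorem~1.1]{CY07}, a complete surface in $\mathbb{R}^3$ is the initial value of
at most one \textsc{mcf} whose curvature is bounded on compact time intervals. This is
the solution meant in the Main Theorem. We will construct it as a solution of
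\eqref{MCF}. By uniqueness, it keeps the symmetries of its initial value $u_0$.

Fix any $K\geq1$, and let $V_0(x):=\sqrt{(2+b_0x^2)/(\frac12+a_0)}$.

\medskip
\textbf{Main Assumptions.} For small positive constants $b_0,c_0$:
\begin{itemize}
\item[{[A1]}] $u_0$ is smooth and positive, and
$u_0(x,\theta)=u_0(-x,\theta)=u_0(x,\theta+\pi)$.
\item[{[A2]}] $u_0>4$ wherever $b_0x^2\geq20$.
\item[{[A3]}] $|u_0-V_0|\leq Kb_0^{13/20}\lan x\ran^{11/10}$ and
$|\dx(u_0-V_0)|\leq Kb_0^{11/10}\lan x\ran$.
\item[{[A4]}] $|a_0-\frac12|\leq c_0$.
\item[{[A5]}] The derivatives of $u_0$ satisfy
\begin{gather*}
|\dx u_0|\leq K\sqrt{b_0u_0},\qquad |\dx^2u_0|\leq Kb_0,\qquad |\dx^3u_0|\leq Kb_0^{3/2},\\
u_0^{-1}|\dx^2\dz u_0|\leq Kb_0^2,\qquad |\dx\dz^2u_0|+u_0^{-1}|\dz^3u_0|\leq c_0.
\end{gather*}
\end{itemize}

\begin{remark}
For $K=1$, each of these follows from the assumption with the same label in \cite{GKS}.
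The remaining hypotheses there, including the Sobolev bounds [A6], are not needed. We do
not assume that $\dx u_0$ is bounded. In \cite{GKS} the assumptions are imposed on
$\lambda_0^{-1}u_0(\lambda_0\,\cdot)$. As in \cite{GK15}, we scale so that
$\lambda_0=1$. The factor $\lambda_0$ in the formula for $\lambda(t)$ in \cite{GKS}
corresponds to measuring time in units of $\lambda_0^2$.
\end{remark}

\textsc{Notation}: Until Section~\ref{MainProof}, the constants $C$, and those implicit
in $\ls$, $\asymp$, and $\cO$, depend only on $K$. The symbol $\delta$ denotes a positive
number that depends only on $K,b_0,c_0$, tends to zero with $(b_0,c_0)$, and may change
from line to line. We define
\[
R:=9b_0^{-1/2}\qquad\text{and}\qquad N(x):=\sqrt{1+\dx u_0(x,0)^2},
\]
and we call $\{|x|\leq R\}$ the \emph{inner region} and $\{|x|\geq R\}$ the
\emph{outer region}. Note that $u_0>4$ for $|x|\geq R/2$.

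\begin{lemma}\label{Initial}
One has $u_0(0,\cdot)^2=2+\cO(\delta)$. Everywhere,
\[
u_0\geq1,\qquad |\dx\dz u_0|+u_0^{-1}\big(|\dz u_0|+|\dz^2u_0|\big)\ls c_0,
\qquad |N'|\leq Kb_0,\qquad N^2\ls u_0.
\]
For $|x|\leq2R$, one has $u_0\ls1$ and $x^{-1}\dx u_0\asymp b_0$.
\end{lemma}

\begin{proof}
For $|x|\leq2R$, Assumption~[A3] gives $|u_0-V_0|\ls b_0^{1/10}$. With [A2] and [A4],
this proves the bounds for $u_0$ itself. A $\theta$-derivative of a periodic function
vanishes somewhere on each circle. Integrating the last inequality of [A5] therefore
bounds $|\dx\dz u_0|$ by $Cc_0$. It also bounds $|\dz^2u_0|$, $|\dz u_0|$, and the
oscillation of $u_0$ on a circle by $Cc_0\max_\theta u_0$, so that
$\max_\theta u_0\leq2\min_\theta u_0$. The bounds for $N$ now follow from [A5].

For $1\leq|x|\leq2R$, the last claim follows from [A3], because $V_0'/x\asymp b_0$. It
extends to $|x|\leq1$ because $x^{-1}\dx u_0=\int_0^1\dx^2u_0(sx,\theta)\,\mathrm{d}s$
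has Lipschitz constant at most $Kb_0^{3/2}$ in $x$.
\end{proof}

\section{Implied evolution equations}

Regard $x$ and $u$ as functions on $M_t$. Let $\nabla$ and $\Delta$ be the gradient and
Laplacian of $M_t$, let $A$ be its second fundamental form, and put
$\Box:=\partial_t-\Delta$, where $\partial_t$ follows the normal motion. Write
\[
\sigma:=-\lan\nu,e_x\ran=p/W,\qquad \nu_r:=1/W,\qquad \nu_\theta:=-q/W.
\]

\begin{lemma}\label{Identities}
One has
\begin{gather*}
\Box x=0,\qquad \Box u=-\frac{1-\nu_\theta^2}{u},\qquad \Box\sigma=|A|^2\sigma,\\
|\nabla u|^2=\sigma^2+\nu_\theta^2,\qquad \lan\nabla x,\nabla u\ran=\sigma\nu_r.
\end{gather*}
Where $|p|+|q|\leq\frac12$, one also has
\begin{equation}\label{NormA}
u^2|A|^2=1-\sigma^2+\cO\big(|q|+u^{-1}|u_{\theta\theta}|+u^2|\nabla\sigma|^2\big),
\end{equation}
provided that $u^{-1}|u_{\theta\theta}|\leq1$.
\end{lemma}

\begin{proof}
A function $f$ on $\mathbb{R}^3$ satisfies $\Box f=-\operatorname{tr}_{TM_t}D^2f$, and
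the distance $r$ to the axis has Hessian $r^{-1}e_\theta\otimes e_\theta$. This gives the
first two formulas. The third is a component of the standard equation
$\Box\nu=|A|^2\nu$. The next two follow by projecting $e_x$ and $e_r$ to $TM_t$.

Take the orthonormal frame with $e_1=\nabla x/|\nabla x|$ and $e_2$ tangent to the cross
section. Then $|\nabla\sigma|^2=(1-\sigma^2)(A_{11}^2+A_{12}^2)$. By Meusnier's theorem,
$A_{22}^2=(1-\sigma^2)k^2$, where the curvature $k$ of the cross section is given by
\[
uk=(1+2q^2-u^{-1}u_{\theta\theta})(1+q^2)^{-3/2}.
\]
These formulas imply \eqref{NormA}.
\end{proof}

We will also subtract equations. If $\zeta=u-\tilde u$, then the mean value theorem gives
\begin{equation}\label{Difference}
\cF[u]-\cF[\tilde u]=F_1\zeta_{xx}+F_2u^{-2}\zeta_{\theta\theta}+F_3u^{-1}\zeta_{x\theta}
+\beta^x\zeta_x+\beta^\theta\zeta_\theta+\gamma\zeta.
\end{equation}
Here the $F_i$ are evaluated at $u$. The coefficients $\beta^x,\beta^\theta,\gamma$ are
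averages of the partial derivatives of $\cF$ in its arguments $u_x,u_\theta,u$, with the
second derivatives frozen at those of $\tilde u$.

\section{The bootstrap machine}\label{Bootstrap}

\subsection{Input}
Define
\[
\cE:=\frac{|u_x-\dx u_0|}{N}+\frac{|u_\theta|}{u}
+\min\{1,u\}\left(\frac{|u_{xx}|}{N^2}+\frac{|u_{x\theta}|}{Nu}
+\frac{|u_{\theta\theta}|}{u^2}\right).
\]
By Lemma~\ref{Initial}, $\cE\leq\delta$ at $t=0$. We fix a small $\ve>0$ depending only
on $K$, and we take $b_0,c_0$ small after that. The only input is:
\begin{itemize}
\item[{[C]}] On a time interval $[0,t_1]$ with $t_1\leq2$, one has $\inf u>0$ and
$\cE\leq\ve$.
\end{itemize}

Condition~[C] gives $W/N=1+\cO(\ve)$, and hence by \eqref{MCF},
\begin{equation}\label{Speed}
u_t=-u^{-1}+\cO(\ve)(1+u^{-1}).
\end{equation}
Integrating this in time, we find that
\begin{equation}\label{OuterCrude}
|u-u_0|\leq1\quad\text{and}\quad u\geq3\qquad\text{for }|x|\geq R/2,
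\end{equation}
and that $u\ls1$ for $|x|\leq2R$. Thus for $|x|\leq2R$,
\begin{equation}\label{InnerCrude}
(u^2)_t=-2+\cO(\ve),\qquad
|p|+|q|+u|u_{xx}|+|u_{x\theta}|+u^{-1}|u_{\theta\theta}|\ls\ve.
\end{equation}

We measure regularity in rescaled charts. Given a center $(x_0,\theta_0,t_0)$, let
$\rho:=u(x_0,\theta_0,t_0)$, $\kappa:=\min\{1,\rho\}$, $N_0:=N(x_0)$, and
\[
z(\xi,s):=\kappa^{-1}\left[u\Big(x_0+\frac{\kappa\xi_1}{N_0},\,
\theta_0+\frac{\kappa\xi_2}{\rho},\,t_0+\kappa^2s\Big)-\rho\right].
\]
Let $Q_\varrho:=\{|\xi|\leq\varrho,\ -\varrho^2\leq s\leq0,\ t_0+\kappa^2s\geq0\}$. The
next two lemmas are routine consequences of Schauder theory. They are proved in
Appendix~\ref{Charts}.

\begin{lemma}\label{Regularity}
Assume [C]. On $Q_{1/4}$ one has $|z|\leq\frac12$ and
\begin{equation}\label{ChartEquation}
z_s=a^{ij}z_{ij}-\frac{\kappa}{\rho}f,
\end{equation}
where $a^{ij}$ and $f$ are uniformly smooth functions of $(z,Dz)$, and $(a^{ij})$ is
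uniformly elliptic. On $Q_{1/8}$ one has $\|z(\cdot,s)\|_{C^{2,1/2}}\ls1$. If
$t_0\geq\frac12$, then each derivative of $z$ is bounded on $Q_{1/8}$ by a constant that
depends only on $K$ and its order.
\end{lemma}

\begin{lemma}\label{Existence}
There is a solution that satisfies [C] for some $t_1>0$. Suppose that it exists on
$[0,T)$, where $T<2$, with $\cE\leq\ve/2$ and with $u$ bounded away from zero. Then it
extends to satisfy [C] for some $t_1>T$.
\end{lemma}

\subsection{Output}
The output consists of three theorems. Each assumes [C] and holds on $[0,t_1]$.

\begin{theorem}\label{Outer}
In the outer region, $\cE\leq\delta$. On its boundary, $p/x\asymp b_0$. If
$t\geq\frac12$, then in the outer region,
\begin{equation}\label{OuterHigh}
u^{-n}|\dx^m\dz^nu|\ls1\qquad(n\geq1,\ 2\leq m+n\leq3).
\end{equation}
\end{theorem}

\begin{theorem}\label{Angular}
In the inner region,
\begin{equation}\label{Round}
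\max_\theta u-\min_\theta u\leq\delta u^2\qquad\text{and}\qquad
|q|+u^{-1}|u_{\theta\theta}|\leq\delta u^{1/5}.
\end{equation}
If $t\geq\frac12$, then in the inner region,
\begin{equation}\label{InnerHigh}
|\dx^m\dz^nu|\ls u^{\frac32-m}\qquad(n\geq1,\ m+n\leq3).
\end{equation}
\end{theorem}

\begin{theorem}\label{Slope}
Let $\ell:=b_0^{-1}-2\log u$. In the inner region,
\begin{equation}\label{SlopeRough}
\frac{up}{x}\asymp\frac1\ell,\qquad x^2\ls u^2\ell,\qquad p^2\ls\frac1\ell,
\end{equation}
and
\begin{equation}\label{SlopeSharp}
\Big|\frac{x}{up}-\ell\,\Big|\ls b_0^{-1}+\log\ell.
\end{equation}
\end{theorem}

Here and below, quotients of odd functions of $x$ are extended smoothly to $x=0$.

\subsection{Structure}
We prove the three theorems in order, in Sections~\ref{OuterProof}--\ref{SlopeProof}.
Theorem~\ref{Outer} supplies boundary values for the other two, and
Theorem~\ref{Angular} controls the error terms in the proof of Theorem~\ref{Slope}.

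Together they improve Condition~[C]. Indeed, $\ell\gtrsim b_0^{-1}$ in the inner region,
so the theorems give $|p|+|q|\leq\delta$ for $|x|\leq2R$. Thus $|Dz|\leq\delta$ in every
chart centered in the inner region. Interpolation with Lemma~\ref{Regularity} gives
$|D^2z|\leq\delta$ at its center. Hence
\begin{equation}\label{Improved}
\text{[C] implies that }\cE\leq\delta\text{ everywhere on }[0,t_1].
\end{equation}

\section{Estimates in the outer region}\label{OuterProof}

Away from the neck, each cross section shrinks almost like a circle. The weights $N$
below are needed only because $\dx u_0$ may be unbounded.

\begin{proof}[Proof of Theorem~\ref{Outer}]
\textsc{(Step i)} For $|x|\geq R/2$, let $U:=\sqrt{u_0^2-2t}$. Then
$0\leq u_0-U\leq4/u_0$. Differentiating and using [A5] and Lemma~\ref{Initial}, we get
\begin{equation}\label{Model}
|U_x-\dx u_0|+|U_{xx}|+|U_{x\theta}|+U^{-1}\big(|U_\theta|+|U_{\theta\theta}|\big)
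\leq\delta.
\end{equation}
Now $U_t=-1/U$, $1/U\ls N^{-2}$, and $F_1\ls N^{-2}$ at $U$. It follows that
$|\cF[U]-U_t|\leq\delta N^{-2}$.

By \eqref{Difference}, \eqref{OuterCrude}, and \eqref{Model}, the bounded function $u-U$
solves a linear equation with bounded coefficients, zero initial value, and source
$\cF[U]-U_t$. Given $|x_0|\geq3R/4$, take $L:=b_0^{-1/4}N(x_0)$. Since $N(0)=1$ and
$|N'|\leq Kb_0$, we have $L\leq|x_0|/3$, and $N\asymp N(x_0)$ for $|x-x_0|\leq L$.
Moreover, $e^{-L}\leq\delta N(x_0)^{-2}$. The localized maximum principle,
Lemma~\ref{Localize}, applied to $\pm(u-U)$, yields
\begin{equation}\label{Close}
|u-U|\leq\delta N^{-2}\qquad\text{for }|x|\geq3R/4.
\end{equation}

In a chart centered in the outer region, $\kappa=1$, and the $\xi$-derivatives of $u_0$
and $U$ of orders one to three are bounded. So $u-U$ is bounded in $C^{2,1/2}$ there. By
\eqref{Close} and interpolation, its $C^2$ norm is at most $\delta$. With \eqref{Model},
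this proves that $\cE\leq\delta$.
\smallskip

\textsc{(Step ii)} Differentiating \eqref{MCF} in $x$ gives a homogeneous linear equation
for $p$. Its coefficients are bounded for $|x-R|\leq R/2$, by \eqref{OuterCrude} and
\eqref{InnerCrude}. On this set, $p\asymp\sqrt{b_0}$ at $t=0$. Apply Lemma~\ref{Localize}
with $L=R/2$, first to $p$, and then to $C\sqrt{b_0}-p$, whose equation has a source of
size $\cO(\sqrt{b_0})$. The result is that $p\asymp\sqrt{b_0}$ at $x=R$, which is to say
$p/x\asymp b_0$.
\smallskip

\textsc{(Step iii)} Take a chart centered in the outer region with $t_0\geq\frac12$. Let
$P(\xi)$ be the affine Taylor polynomial of $u_0-\rho$ at $\xi=0$. By [A5] and
Lemma~\ref{Initial},
\[
|D^2_\xi u_0|\ls N_0^{-2}+\rho^{-1}\ls N_0^{-2}.
\]
Also $|u-u_0|\ls N_0^{-2}$ by \eqref{Close}. Hence $|z-P|\ls N_0^{-2}$ on $Q_{1/8}$. By
\eqref{ChartEquation},
\[
(\partial_s-a^{ij}\partial_i\partial_j)(z-P)=-\rho^{-1}f,
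\]
and the derivatives of $a^{ij}$ and $f$ are bounded by Lemma~\ref{Regularity}. Interior
Schauder estimates give $|D^2z|+|D^3z|\ls N_0^{-2}$ at the center. There one has
$u^{-n}\dx^m\dz^nu=N_0^m\partial_1^m\partial_2^nz$. Since $m\leq2$ in \eqref{OuterHigh},
that estimate follows.
\end{proof}

\section{Estimates of angular derivatives}\label{AngularProof}

\begin{proof}[Proof of Theorem~\ref{Angular}]
Fix $\alpha\in\mathbb{R}$. The mirror image $\tilde u(x,\theta,t):=u(x,2\alpha-\theta,t)$
also solves \eqref{MCF}. Consider $\zeta:=u-\tilde u$ on the sector
\[
|x|\leq R,\qquad \alpha\leq\theta\leq\alpha+\tfrac\pi2.
\]
It vanishes at $\theta=\alpha$. By $\pi$-periodicity, it also vanishes at
$\theta=\alpha+\frac\pi2$. Both $u$ and $\tilde u$ satisfy \eqref{InnerCrude}, and
$\tilde u/u=1+\cO(\ve)$. So \eqref{Difference} gives $\zeta_t=\mathcal{L}\zeta$, where
\begin{multline*}
u^2\mathcal{L}\zeta=[1+\cO(\ve)]u^2\zeta_{xx}+[1+\cO(\ve)]\zeta_{\theta\theta}
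+[1+\cO(\ve)]\zeta\\
+\cO(\ve)u\zeta_{x\theta}+\cO(\ve)u\zeta_x+\cO(\ve)\zeta_\theta.
\end{multline*}
Define
\[
B:=u^2\cos\Big(\tfrac95\big(\theta-\alpha-\tfrac\pi4\big)\Big).
\]
The cosine is at least $\cos\frac{9\pi}{20}>0$ on the sector. By \eqref{InnerCrude},
\[
\frac{u^2(B_t-\mathcal{L}B)}{B}=-2+\frac{81}{25}-1+\cO(\ve)>0.
\]
At $t=0$ and at $|x|=R$, one has $1\leq u\ls1$ and $|q|\leq\delta$, by
Lemma~\ref{Initial} and Theorem~\ref{Outer}. Thus $|\zeta|\leq\delta B$ on the parabolic
boundary. By the maximum principle, $|\zeta|\leq\delta B$ throughout the sector. Modulo
$\pi$, any two angles can be written as $\theta$ and $2\alpha-\theta$, with
$\alpha\leq\theta\leq\alpha+\frac\pi2$. This proves the first inequality in \eqref{Round}.

The other estimates follow by interpolation. In a chart centered in the inner region,
$\kappa\asymp\rho$, and we have just shown that $|z|\leq\delta\rho$ on the line
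$\xi_1=s=0$. Apply $\|\cdot\|_{C^2}\ls\|\cdot\|_{C^0}^{1/5}\|\cdot\|_{C^{2,1/2}}^{4/5}$ on
this line to get the second inequality in \eqref{Round}.

Now let $t_0\geq\frac12$. If $\rho\geq1$, then \eqref{InnerHigh} is contained in
Lemma~\ref{Regularity}. If $\rho<1$, the whole chart lies in the inner region, by
\eqref{OuterCrude}. The function $z(\xi_1,\xi_2,0)-z(\xi_1,0,0)$ is then $\cO(\rho)$ in
$C^0$ and bounded in $C^6$, hence $\cO(\rho^{1/2})$ in $C^3$. This is \eqref{InnerHigh}.
\end{proof}

\section{Estimates of the slope}\label{SlopeProof}

This section is the heart of the paper. We define
\[
\vp:=\sigma-\tfrac12\sigma^3\qquad\text{and}\qquad g:=\frac{u\vp}{x},
\]
and we trap $1/g$ between two functions of $u$ alone. The cubic term in $\vp$ is chosen
so that the terms of order $\sigma^2$ in \eqref{First} and \eqref{Second} below cancel.
By \eqref{InnerCrude}, $\vp/p=1+\cO(p^2+q^2)$ is close to one.

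\begin{proof}[Proof of Theorem~\ref{Slope}]
\textsc{(Step i)} \emph{The barriers.}
At $t=0$ and at $|x|=R$, Lemma~\ref{Initial} and Theorem~\ref{Outer} give
$1\leq u\ls1$ and $\Lambda^{-1}\leq b_0/g\leq\Lambda$, for some $\Lambda=\Lambda(K)$. Let
$\eta:=\delta u^{1/5}$ be the right side of the second inequality in \eqref{Round}. For a
constant $M=M(K)$ to be chosen, define
\[
\ell_\pm:=(2\Lambda)^{\pm1}b_0^{-1}-2\log u,\qquad
h_\pm(u):=(\ell_\pm\pm M\log\ell_\pm)\,e^{\mp M\eta}.
\]
We take $b_0,c_0$ so small that $M\eta$ and $M\ell_\pm^{-1}\log\ell_\pm$ are small in the
inner region. All implicit constants in Steps~(i)--(iii) are then independent of $M$. In
particular, $h_\pm\asymp\ell_\pm\asymp\ell$. We claim that
\begin{equation}\label{Trap}
1/h_+<g<1/h_-.
\end{equation}
This holds on the parabolic boundary, by the choice of $\Lambda$.

Write $h$ for either $h_+$ or $h_-$, and set
\[
\mu:=-\frac{uh'}{h}=\frac{2\pm2M/\ell_\pm}{\ell_\pm\pm M\log\ell_\pm}\pm\frac{M\eta}5.
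\]
Then $|\mu|+|u\mu'|\ls\ell^{-1}+M\eta$, and
\begin{equation}\label{Margin}
\pm\Big(\mu-\frac2h\Big)
=\frac{2M/\ell_\pm-2|e^{\pm M\eta}-1|}{\ell_\pm\pm M\log\ell_\pm}+\frac{M\eta}{5}
\gtrsim M(\ell^{-2}+\eta).
\end{equation}

As long as \eqref{Trap} holds, even with weak inequalities, so does \eqref{SlopeRough}.
Indeed, $up/x\asymp g\asymp1/\ell$. For $x\geq0$, this gives
$\dx(u^2\ell)=2up(\ell-1)\gtrsim x$. Therefore $x^2\ls u^2\ell$, and
$p^2\asymp x^2u^{-2}\ell^{-2}\ls1/\ell$.
\smallskip

\textsc{(Step ii)} \emph{A first point of contact.}
Suppose that \eqref{Trap} fails for the first time at some point, where $g=1/h$ with
$h=h_\pm$. Define
\[
\Gamma(u):=\frac1{uh(u)},\qquad J:=\vp-x\Gamma(u),\qquad j:=\frac Jx=\frac{g-1/h}{u}.
\]
The function $\pm j$ is smooth, even in $x$, and nonnegative up to this time, and it
vanishes at the point. So there $\nabla j=0$, $\nabla J=0$, and $\pm\Box j\leq0$. Since
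$\Box x=0$,
\[
\frac{\Box J}{x}=\Box j-\frac{2\lan\nabla x,\nabla j\ran}{x}.
\]
The last quotient vanishes at the point if $x\neq0$. If $x=0$, it equals
$2\nabla^2j(e_x,e_x)$, and $\pm\nabla^2j\geq0$. Because $\vp/x=\Gamma>0$ at the point, we
conclude in both cases that
\begin{equation}\label{Contact}
\pm\frac{u^2\,\Box J}{\vp}\leq0.
\end{equation}

\textsc{(Step iii)} \emph{The computation.}
We evaluate everything at the point of contact, where
\[
\sigma^2\ls\ell^{-1},\qquad |\nu_\theta|\leq\eta,\qquad
\frac{u\sigma}{x}\,\nu_r=\frac1h+\cO(\ell^{-2}+\eta).
\]
Note that $u\Gamma'/\Gamma=\mu-1$ and $u^2\Gamma''/\Gamma=(\mu-1)(\mu-2)+u\mu'$. The
equation $\nabla J=0$ reads
\[
(1-\tfrac32\sigma^2)\,u\nabla\sigma=h^{-1}\nabla x+(\mu-1)\vp\nabla u.
\]
Hence $u|\nabla\sigma|\ls\ell^{-1}+\eta$, and \eqref{NormA} becomes
$u^2|A|^2=1-\sigma^2+\cO(\ell^{-2}+\eta)$. Lemma~\ref{Identities} now gives
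\begin{equation}\label{First}
\frac{u^2\,\Box\vp}{\vp}
=\frac{(1-\frac32\sigma^2)u^2|A|^2+3u^2|\nabla\sigma|^2}{1-\frac12\sigma^2}
=1-2\sigma^2+\cO(\ell^{-2}+\eta).
\end{equation}
From $\Box(x\Gamma)=x\Gamma'\,\Box u-x\Gamma''|\nabla u|^2-2\Gamma'\lan\nabla x,\nabla u\ran$
and the same lemma, we get
\begin{equation}\label{Second}
\begin{split}
\frac{u^2\,\Box(x\Gamma)}{x\Gamma}
&=(1-\mu)\Big(1-\nu_\theta^2+\frac{2u\sigma}{x}\nu_r\Big)
-\big[(\mu-1)(\mu-2)+u\mu'\big](\sigma^2+\nu_\theta^2)\\
&=1-\mu+\frac2h-2\sigma^2+\cO(\ell^{-2}+\eta).
\end{split}
\end{equation}
In the last line we used $M\leq\ell$ to absorb errors of size $M\eta/\ell$. Since
$\vp/x=\Gamma$, subtraction yields
\[
\frac{u^2\,\Box J}{\vp}=\mu-\frac2h+\cO(\ell^{-2}+\eta).
\]
For $M$ large, \eqref{Margin} shows that this contradicts \eqref{Contact}. So
\eqref{Trap} holds on $[0,t_1]$, and with it \eqref{SlopeRough}.
\smallskip

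Finally, $\ell\eta\ls b_0^{-1}$, so that $|h_\pm-\ell|\ls b_0^{-1}+\log\ell$. Since
$x/(up)=g^{-1}[1+\cO(\ell^{-1}+\eta)]$, estimate~\eqref{SlopeSharp} follows from
\eqref{Trap}.
\end{proof}

\section{Proof of the Main Theorem}\label{MainProof}

\begin{proof}[Proof of Main Theorem]
\textsc{(Step i)} \emph{The singularity.}
Let $T$ be the supremum of the times $t_1$ for which the solution exists and satisfies
[C]. Then $T>0$ by Lemma~\ref{Existence}. Since $u_0(0,\cdot)^2=2+\cO(\delta)$,
estimate~\eqref{InnerCrude} gives $T<2$. By \eqref{Improved}, $\cE\leq\ve/2$ on $[0,T)$.
So Lemma~\ref{Existence} shows that $u$ is not bounded away from zero on $[0,T)$.

In the outer region, $u\geq3$. In the inner region, $u$ decreases in $t$ and increases in
$|x|$, and its values on any one circle are comparable. Therefore $u(0,\cdot,t)\to0$ as
$t\nearrow T$, and $T=1+\cO(\ve)$. For $x\neq0$, the limit $u(x,\cdot,T)$ exists by
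\eqref{Speed}, and it is positive because $x^2\ls u^2\ell$ in the inner region.

At $x=0$, we have $p=0$, and $uu_{xx}\asymp1/\ell$ by \eqref{SlopeRough}. So \eqref{MCF}
and \eqref{Round} give $(u^2)_t\to-2$ there. Hence
\[
u(0,\theta,t)^2=[2+o(1)](T-t).
\]
From now on, $t$ is close to $T$, and constants may depend on $u_0$. With $b$ and $c$ as
in the theorem, define
\[
\lambda(t):=u(0,0,t)\sqrt{c(t)/2},\qquad
V:=\sqrt{\frac{2+by^2}{c}}=\sqrt{\frac2c+\frac{y^2}{\tau}}.
\]
Then $\lambda=[1+o(1)]\sqrt{T-t}$, and $\phi=v-V$.
\smallskip

\textsc{(Step ii)} \emph{The profile.}
In the inner region, $0\leq yv_y\leq|y|$, so $1\ls v\ls\lan y\ran$. Thus $\ell\ls\tau$
and $|\ell-\tau|\ls1+\log\lan y\ran$. Put
\[
\psi:=\frac{y}{vv_y}=\frac{x}{up}\qquad\text{and}\qquad\omega:=\log(\tau\lan y\ran).
\]
Theorem~\ref{Slope} gives $\psi\geq1$ and $|\psi-\tau|\ls\omega$. Hence
$\tau/\psi\ls\omega$, and
\[
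|\dy(v^2-V^2)|=2|y|\,\frac{|\tau-\psi|}{\tau^2}\,\frac\tau\psi\ls\frac{|y|\omega^2}{\tau^2}.
\]
At $y=0$, estimate~\eqref{Round} gives $v^2-V^2=\cO(\lambda)$. Integrating, we obtain
$|v^2-V^2|\ls\lan y\ran^2\omega^2\tau^{-2}$. Since $V\gtrsim1$ and
$V\gtrsim\lan y\ran\tau^{-1/2}$,
\[
|\phi|\leq\frac{|v^2-V^2|}{V}
\ls\log^2(\tau\lan y\ran)\,
\min\left\{\frac{\lan y\ran^2}{\tau^2},\ \frac{\lan y\ran}{\tau^{3/2}}\right\}.
\]
This implies \eqref{MainProfile} in the inner region.

In the outer region, $u\ls|x|^{11/10}$ by [A3] and \eqref{OuterCrude}, while
$\lambda V\ls|x|$. So $|\phi|\ls\lambda^{-1}|x|^{11/10}=\lambda^{1/10}|y|^{11/10}$, which
implies \eqref{MainProfile} there too.

In particular, $v\to\sqrt2$ locally uniformly, and hence locally smoothly by
Lemma~\ref{Regularity}. So $(T-t)^{-1/2}M_t$ converges to the round cylinder of radius
$\sqrt2$, and the singularity is a neckpinch.
\smallskip

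\textsc{(Step iii)} \emph{Asymptotic symmetry.}
Because $V$ does not depend on $\theta$, one has for $n\geq1$ that
\[
v^{-2}|\dz\phi|=\lambda u^{-2}|u_\theta|,\qquad
v^{-n}|\dy^m\dz^n\phi|=\lambda^{m+n-1}u^{-n}|\dx^m\dz^nu|.
\]
Let $2\leq m+n\leq3$. In the inner region, these quantities are $\cO(\lambda^{1/2})$, by
\eqref{InnerHigh} and the bound $u\gtrsim\lambda$. In the outer region, they are
$\cO(\lambda)$, by Theorem~\ref{Outer}. This proves \eqref{MainAngular}.
\end{proof}

\appendix

\section{Regularity and existence in rescaled charts}\label{Charts}

We use the local Schauder estimate in the following form \cite[Chapter~IV]{LSU}. Suppose
that $z_s-a^{ij}z_{ij}=E$, with $(a^{ij})$ uniformly elliptic, and with $a^{ij}$ and $E$
in the parabolic H\"older class $C^{1/2,\,1/4}$. Then the $C^{5/2,\,5/4}$ norm of $z$ on
a smaller cylinder is controlled by $\sup|z|$, the H\"older norm of $E$, and, if the
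cylinder meets the initial time, the $C^{2,1/2}$ norm of the initial value. Smoother
coefficients give the corresponding interior bounds for higher derivatives.

\begin{proof}[Proof of Lemma~\ref{Regularity}]
In a chart, $u/\rho=1+(\kappa/\rho)z$, $p=N_0z_1$, and $q=(\rho/u)z_2$. Put
$w:=W^2/N_0^2=N_0^{-2}(1+q^2)+z_1^2$. Then \eqref{MCF} becomes \eqref{ChartEquation}, with
\begin{gather*}
a^{11}=\frac{1+q^2}{w},\qquad a^{12}=-\frac\rho u\,\frac{z_1q}{w},\qquad
a^{22}=\frac{\rho^2}{u^2}\,\frac{N_0^{-2}+z_1^2}{w},\\
f=\frac\rho u\Big(1+\frac{q^2}{N_0^2w}\Big).
\end{gather*}
On $Q_{1/4}$, we have $N/N_0=1+\cO(b_0)$, so [C] gives $w=1+\cO(\ve)$ and $|q|\leq\ve$.
Thus where $|z|\leq\frac12$, the matrix $(a^{ij})$ is uniformly elliptic, and the
coefficients are smooth in $(z,Dz)$, uniformly in the parameters
$N_0^{-1},\kappa/\rho\in[0,1]$. There [C] and \eqref{Speed} also give
\[
|Dz|\leq1+C\ve,\qquad |D^2z|\ls\ve,\qquad |z_s|\leq2+C\ve.
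\]
Starting from $z(0,0)=0$, a continuity argument shows that $|z|\leq\frac38+C\ve<\frac12$
on all of $Q_{1/4}$.

The bounds for $D^2z$ and $z_s$ make $Dz$ Lipschitz in $\xi$ and $\frac12$-H\"older in
$s$. So the coefficients are uniformly H\"older continuous. If $Q_{1/4}$ meets $t=0$,
then $\rho\asymp u_0\geq1$ there, and [A5] bounds the initial value of $z$ in $C^3$. The
Schauder estimate gives the $C^{2,1/2}$ bound. If $t_0\geq\frac12$, then $Q_{1/4}$ does
not meet $t=0$, and iterating the interior estimate bounds all derivatives.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Existence}]
Fix a time $t_0$, either $0$ or close to $T$. The charts centered at time $t_0$ form an
atlas of $\mathbb{R}\times\mathbb{S}^1$ whose transition maps are affine with bounded
distortion. In these charts, $z$ is uniformly bounded in $C^{2,1/2}$, by [A5] or by
Lemma~\ref{Regularity}. Let $X$ be the space of functions $\zeta$ on
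$\mathbb{R}\times\mathbb{S}^1\times[t_0,t_0+t']$ that vanish at $t_0$ and are bounded in
$C^{5/2,\,5/4}$, uniformly over the atlas.

Given $\zeta$ in a fixed large ball of $X$, evaluate $a^{ij}$ and $f$ at
$u(\cdot,t_0)+\zeta$, and solve the resulting linear equation for a new increment
$\hat\zeta\in X$. This is possible by exhaustion in $x$, the maximum principle, and the
Schauder estimate; the bounded solution is unique because $F_1\leq1$. The
$C^{1/2,\,1/4}$ norm of $(\zeta,D\zeta)$ is at most a constant times
$(t')^{1/4}\|\zeta\|_X$. Hence $\zeta\mapsto\hat\zeta$ is a contraction of the ball for
small $t'$, where $t'$ depends only on $K$ and a lower bound for $u(\cdot,t_0)$.

The fixed point is a smooth solution of \eqref{MCF}. It defines complete surfaces of
bounded curvature. The bound in $X$ gives $\cE$ a uniform modulus of continuity in time.
Since $\cE\leq\ve/2$ at $t_0$, Condition~[C] persists for a time that does not shrink as
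$t_0\nearrow T$. Both claims follow.
\end{proof}

\section{A localized maximum principle}

\begin{lemma}\label{Localize}
On $\{|x-x_0|\leq L\}\times\mathbb{S}^1\times[0,t_1]$, with $t_1\leq2$, let
\[
\zeta_t=\alpha^{ij}\zeta_{ij}+\beta^i\zeta_i+\gamma\zeta+E,\qquad i,j\in\{x,\theta\},
\]
where $(\alpha^{ij})\geq0$ and $\alpha^{xx},|\beta^x|,|\gamma|,|\zeta|\leq C_1$. Suppose
that $|E|\leq m_1$ and $\zeta(\cdot,\cdot,0)\geq m_0\geq0$. Then
\[
\zeta(x_0,\theta,t)\geq C^{-1}m_0-C(m_1+e^{-L}),
\]
where $C$ depends only on $C_1$.
\end{lemma}

\begin{proof}
The function
\[
m_0e^{-C_1t}-e^{(3C_1+1)t}\left(m_1+2C_1\frac{\cosh(x-x_0)}{\cosh L}\right)
\]
is a subsolution of the same equation. Since $m_0\leq C_1$, it lies below $\zeta$ on the
parabolic boundary. So it lies below $\zeta$ everywhere, and we evaluate at $x=x_0$.
\end{proof}

\end{document}
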